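\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\sq}{\mathbin{\square}}

\title{Guillotine Orders: The scope of the local-global principle for Edge-Isoperimetric Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a local-global principle for orders obtained by repeatedly cutting a box in two.
Every compressed optimal order on a product of connected graphs has this form.
The principle contains the theorems of Ahlswede--Cai and Bezrukov--Kuzmanovski--Lim, covers grids, and shows that all products of trees and cliques have nested solutions.
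Besides optimality in two dimensions it needs only a balance condition on intervals of the $\delta$-sequences.
This condition cannot be dropped: we give a connected graph on five vertices whose square has nested solutions and whose cube does not.
Thus Harper's question on an unrestricted local-global principle has a negative answer.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. For $A\subseteq V$ and $0\le m\le |V|$ put
\begin{align*}
 I_G(A)&=\{\{u,v\}\in E \bigm| u,v\in A\},\\
 I_G(m)&=\max_{A\subseteq V,\ |A|=m}|I_G(A)|.
\end{align*}
The \textit{Induced Edges Problem} asks for \textit{optimal} sets, that is, sets with $|I_G(A)|=I_G(|A|)$.
If $V$ can be ordered so that all initial segments are optimal, then $G$ is said to have \textit{nested solutions}, or to be \textit{isoperimetric}, and the order is called \textit{optimal}.

We consider Cartesian products $G_1\sq\cdots\sq G_d$ and Cartesian powers $G^d$.
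The lexicographic order is optimal for hypercubes \cite{Bern,H64,Hart} and for products of cliques listed by increasing size \cite{Lind}.
These results are instances of the \textit{local-global principle}, which reduces the problem to two dimensions.

\begin{theorem}[Ahlswede--Cai \cite{AC}, see also \cite{HB}]\label{AC}
Let $G_1,\dots,G_d$ be isoperimetric. If the lexicographic order is optimal for $G_i\sq G_j$ whenever $i<j$, then it is optimal for $G_1\sq\cdots\sq G_d$.
\end{theorem}

Other orders are needed for the powers of the Petersen graph \cite{BDE} and of $C_5$ \cite{Car}.
Bezrukov, Kuzmanovski and Lim \cite{BKL} brought these cases under one principle.
Using their pull-push method, they extended Theorem \ref{AC} to block lexicographic orders, assuming that the underlying partitions are non-decreasing and regular.
Their theorem does not reach the following result.

\begin{theorem}[Bollob\'as--Leader \cite{BL} for powers of a path, Ahlswede--Bezrukov \cite{AB}]\label{trees}
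Every product of trees has nested solutions.
\end{theorem}

Harper \cite{HB} asked for a local-global principle that would explain all of these examples.
Kuzmanovski states the unrestricted form of the question as a conjecture, and proves it for a class of graphs.

\begin{conjecture}[Harper \cite{HB}, as stated in \cite{K}]\label{Harper}
If $G$ and $G^2$ have nested solutions, then $G^d$ has nested solutions for every $d\ge3$.
\end{conjecture}

\begin{theorem}[Kuzmanovski \cite{K}]\label{dense}
Conjecture \ref{Harper} holds if $G$ is $\delta$-dense, that is, if every maximal increasing run of the sequence $I_G(m+1)-I_G(m)$, $m\geq 0$, other than the first, starts at a value greater than $1$.
\end{theorem}

Our main result is a local-global principle for \textit{guillotine orders}.
It contains the main theorem of \cite{BKL}, with weaker hypotheses, and it derives Theorem \ref{trees} from its planar case.
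For connected graphs the restriction to guillotine orders loses nothing, and the orders on the pairs $G_i\sq G_j$ can always be chosen to fit together.
So we obtain statements that mention no order at all.
For example, if the functions $I_{G_i}$ are convex and every $G_i\sq G_j$ has nested solutions, then so does the whole product.
This proves the conjecture of \cite{BKL} on products of paths and cliques.

We also disprove Conjecture \ref{Harper}. The $4$-cycle with a pendant edge is a counterexample.
Moreover, the conjecture cannot be saved by testing powers up to any fixed exponent.

Compression and the reduction to weighted downsets are standard \cite{B,HB}.
The idea of placing two distant layers into one section, where the induction hypothesis applies, goes back to \cite{AC} and is the pull step of \cite{BKL}.
We keep that step and replace the push step by a rearrangement inequality (Lemma \ref{overlay}).
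Another successor of the pull-push method, for two-dimensional problems with rank increasing weights, is developed in \cite{KR}.
The comparison of elements that can be added next, on which Lemma \ref{greedy} rests, is used in \cite{K} for $\delta$-dense graphs.

Section 2 gives the definitions and states the results.
Section 3 describes the optimal orders on products of connected graphs, and Section 4 treats compression and rearrangement.
The main result is proved in Section 5 and applied in Section 6.
Section 7 contains the counterexamples, and Section 8 says what remains open.

\section{\texorpdfstring{$\delta$}{delta}-sequences, guillotine orders and statement of the main result}

A \textit{chain} is a finite nonempty interval of integers with a real weight $w(t)$ on each element.
Its subintervals are chains as well.
A \textit{box} is a product $Q=J_1\times\cdots\times J_d$ of chains, with the coordinatewise partial order and the weight $w(x)=w(x_1)+\dots+w(x_d)$.
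The weight of a set is the sum of the weights of its elements.

A downset of $Q$ is \textit{optimal} if no downset of the same size is heavier.
An \textit{order} on $Q$ always means a linear extension, and it is \textit{optimal} if all its initial segments are optimal.
Adding a constant to the weights of a chain changes neither notion.
A \textit{section} of $Q$ is obtained by fixing some coordinates, and we identify it with the product of the remaining chains.

Number the vertices of an isoperimetric graph $G$ by $0,\dots,n-1$ along an optimal order.
The \textit{$\delta$-sequence} of $G$ is the chain with weights
\[
 \delta_G(t)=I_G(t+1)-I_G(t).
\]
For example, $\delta_{K_n}=(0,1,\dots,n-1)$, and a tree has $\delta$-sequence $(0,1,\dots,1)$.
We use the following known facts; see \cite{B,HB} and \cite[Sections 2 and 4]{BKL}.

\begin{lemma}\label{known}
Let $G_1,\dots,G_d$ be isoperimetric, $G=G_1\sq\cdots\sq G_d$, and $Q=\delta_{G_1}\times\cdots\times\delta_{G_d}$.
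\begin{enumerate}
\item $\delta_{G_i}(t+1)\le\delta_{G_i}(t)+1$.
\item Every downset $A$ of $Q$ satisfies $|I_G(A)|=w(A)$.
\item For any $A_1\subset\dots\subset A_s\subseteq V_G$ there are downsets $A_1'\subset\dots\subset A_s'$ with $|A_k'|=|A_k|$ and $|I_G(A_k')|\ge|I_G(A_k)|$.
\end{enumerate}
\end{lemma}

Hence $G$ has nested solutions iff $Q$ has an optimal order, and such an order is optimal for $G$.
From now on, orders on a product of graphs are orders on its box.

We say that a chain $U$ \textit{dominates} a chain $V$, written $U\dom V$, if for every $t\le\min(|U|,|V|)$:
\begin{enumerate}
\item the last $t$ elements of $U$ weigh at least as much as any $t$ consecutive elements of $V$;
\item any $t$ consecutive elements of $U$ weigh at least as much as the first $t$ elements of $V$.
\end{enumerate}
Let $g(a)$ be the weight of the first $a$ elements of $V$, and let $-g(-b)$ be the weight of the last $b$ elements of $U$.
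The two conditions are the cases $a\ge b$ and $a\le b$ of
\begin{equation}\label{sub}
 g(a)+g(-b)\le g(a-b)\qquad (0\le a\le |V|,\ 0\le b\le|U|).
\end{equation}
In other words, when initial segments of $U$ and $V$ with a given total size are to be chosen, it is best to fill $U$ first.
A chain $Y$ is \textit{balanced} if $Y\dom Y$.

\begin{lemma}\label{bal}
Non-decreasing chains are balanced.
If $G$ is isoperimetric and regular of degree $D$ on $n$ vertices, then $\delta_G(t)+\delta_G(n-1-t)=D$ and $\delta_G$ is balanced.
\end{lemma}
\begin{proof}
The first statement is clear.
A set $A$ of $t$ vertices of $G$ meets exactly $Dt-|I_G(A)|$ edges.
Hence $I_G(n)-I_G(n-t)=Dt-I_G(t)$, which gives the symmetry.
Deleting the first $t$ vertices from the first $a\geq t$ vertices destroys at most $Dt-I_G(t)$ edges.
So $I_G(a)-I_G(a-t)\le I_G(n)-I_G(n-t)$.
This is the first condition, and the symmetry turns it into the second.
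\end{proof}

A \textit{cut} of $Q=J_1\times\cdots\times J_d$ in direction $i$ is a partition into nonempty boxes $Q^-=\{x_i<c\}$ and $Q^+=\{x_i\ge c\}$.
Its \textit{sides} are the chains $J_l$ with $l\ne i$.
An order on $Q$ is a \textit{guillotine order} if $|Q|=1$, or if there is a cut such that $Q^-$ precedes $Q^+$ and the restrictions to $Q^-$ and $Q^+$ are guillotine orders.
All cuts used in this recursion are called cuts of the order, and their sides are called sides of the order.

The sides do not depend on how the recursion is carried out.
Indeed, the cuts correspond to the pairs $x,y$ of consecutive elements, where $x$ is last in the lower half and $y$ is first in the upper half, and the side in direction $l$ is the interval $[y_l,x_l]$.
Note also that a guillotine order restricts to a guillotine order on every section.
Each cut of the restriction comes from a cut of the original order and has the same sides in the remaining directions.

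Finally, a chain $Y$ is \textit{balanced over} a chain $Z$ if $Y$ has an initial interval $V$ and a final interval $U$ such that $U\dom V$, and some optimal order on $Y\times Z$ has $V\times Z$ as an initial segment and $U\times Z$ as a final segment.

\begin{theorem}\label{main}
Let $\mathcal O$ be a guillotine order on a box $Q$ whose restriction to every two-dimensional section is optimal.
Suppose that among any two sides of any cut of $\mathcal O$, one is balanced or is balanced over the other.
Then $\mathcal O$ is optimal.
\end{theorem}

For connected graphs no order has to be supplied.

\begin{theorem}\label{connected}
Let $G_1,\dots,G_d$ be connected isoperimetric graphs and $G=G_1\sq\cdots\sq G_d$.
\begin{enumerate}
\item Every optimal order on the box of $G$ is a guillotine order.
\item If $G_i\sq G_j$ has nested solutions for all $i\neq j$, then $G$ has a guillotine order that is optimal on every two-dimensional section.
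\item Suppose in addition that, for all $j<d$ and $i\ne j$, the sides in $\delta_{G_j}$ of the optimal orders on $G_i\sq G_j$ are balanced. Then $G$ has nested solutions.
\end{enumerate}
\end{theorem}

The next theorem shows that the balance hypothesis cannot be omitted from either result, already for $d=3$.

\begin{theorem}\label{counter}
\begin{enumerate}
\item Let $L$ be the $4$-cycle with a pendant edge. Then $L$ and $L^2$ have nested solutions, and $L^3$ does not.
\item For every $d\ge3$ there are $d$ connected graphs whose product has no nested solutions, although the product of any proper subfamily has them.
\item Let $k\ge1$ and let $G$ be the disjoint union of $K_{2k+1}$, $K_2$ and $K_1$. Then $G,G^2,\dots,G^k$ have nested solutions, and $G^{2k+1}$ does not.
\end{enumerate}
\end{theorem}

\section{Geometry of the problem}

This section proves the first two parts of Theorem \ref{connected}.
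Of its results, only the following observation is needed for Theorem \ref{main}.

\begin{lemma}\label{halves}
Let $Q^-,Q^+$ be a cut of $Q$, and suppose that $Q^-$ is an initial segment of some optimal order.
Then an order that starts with $Q^-$ is optimal iff its restrictions to $Q^-$ and $Q^+$ are optimal.
\end{lemma}
\begin{proof}
The downsets of $Q$ comparable with $Q^-$ are the downsets of $Q^-$ and the unions of $Q^-$ with downsets of $Q^+$.
By assumption they include an optimal downset of each size.
\end{proof}

Call a chain \textit{rooted} if its weights are integers, and each weight after the first is larger than the first and exceeds its predecessor by at most $1$.
We normalize the first weight to be $0$.
If $G$ is connected and isoperimetric, then $\delta_G(t)\ge1$ for $t\ge1$, so $\delta_G$ is rooted.

Splitting a rooted chain in front of each element of weight $1$ gives the first element and the \textit{branches} $C_1,\dots,C_k$.
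For $0\le h\le k$, the \textit{trunk} $P_h$ consists of the first element and $C_1,\dots,C_h$.
Branches and trunks are rooted chains.

An order is \textit{greedy} if each element has the largest weight among the minimal elements of the set not yet listed.
Optimal orders are greedy.

\begin{lemma}\label{greedy}
Let $\mathcal O$ be a greedy order on a product $Q$ of rooted chains.
Then $\mathcal O$ has initial segments $B_0\subset\dots\subset B_q=Q$, with $|B_0|=1$, such that each $B_h$ is a product of trunks, obtained from $B_{h-1}$ by appending the next branch to one factor.
The weights listed along $\mathcal O$ form a rooted chain whose branches correspond to the \textup{slabs} $B_h\setminus B_{h-1}$.
Moreover, $\mathcal O$ is a guillotine order and its sides are rooted.
\end{lemma}
\begin{proof}
The elements of weight $1$ are the first elements of the branches on the coordinate axes.
Let $D$ be the set of predecessors of such an element.
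By greediness, all minimal elements of $Q\setminus D$ have weight $1$.
Hence $D$ is a product of trunks.
These sets $D$, followed by $Q$, are the $B_h$.
Each contains exactly one more element of weight $1$ than the previous one, so exactly one factor gains a branch.

An element either covers the element listed just before it, or was already minimal when that element was chosen.
So the weight rises by at most $1$ at each step.
Finally, $\mathcal O$ restricts to greedy orders on $B_{q-1}$ and on $Q\setminus B_{q-1}$.
Both are products of rooted chains, and the last statement follows by induction on $|Q|$.
\end{proof}

We next show that the pairs of factors cannot make conflicting demands about which slab comes last.
For this we use words over a totally ordered alphabet.
They are compared lexicographically, a proper prefix being smaller.
A \textit{Lyndon word} is a nonempty word that is smaller than each of its proper nonempty suffixes.
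We need two classical facts; see \cite[Chapters 5 and 6]{Reu}.
\begin{enumerate}
\item (Chen--Fox--Lyndon \cite{CFL}) Every word has a unique factorization $l_1\cdots l_p$ into Lyndon words with $l_1\ge\dots\ge l_p$.
\item (Radford \cite{Rad}) The largest word obtained by interleaving Lyndon words $l_1\ge\dots\ge l_p$ is $l_1\cdots l_p$.
\end{enumerate}
Thus the largest interleaving of two words is obtained by merging their lists of Lyndon factors in non-increasing order.

\begin{lemma}\label{group}
There are a totally ordered abelian group $\Gamma$ and a strictly increasing map $\iota$ from the words over $\Gamma$ to $\Gamma$ that sends the largest interleaving of $u$ and $v$ to $\iota(u)+\iota(v)$.
\end{lemma}
\begin{proof}
Put $\Gamma_0=\{0\}$, and let $\Gamma_{n+1}$ be the free abelian group on the Lyndon words over $\Gamma_n$.
An element is positive if the largest word occurring in it has a positive coefficient.
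By induction $\Gamma_n$ is an ordered subgroup of $\Gamma_{n+1}$.
Let $\Gamma=\bigcup\Gamma_n$, and let $\iota(u)$ be the sum of the Lyndon factors of $u$.
Additivity follows from the facts above.

For monotonicity, delete the common leading Lyndon factors of two words.
It then suffices to show that $l_1\cdots l_p<m$ whenever $m>l_1\ge\dots\ge l_p$ are Lyndon words.
This is clear unless $p\geq 1$ and $m=l_1m'$.
In that case $l_2\cdots l_p<m<m'$ by induction on $p$, and the claim follows.
\end{proof}

\begin{lemma}\label{last}
Let $X_1,\dots,X_d$ be rooted chains, not all singletons, such that $X_i\times X_j$ has an optimal order for all $i\neq j$.
Then some $X_i$ with $|X_i|>1$ has the following property.
If $P$ is $X_i$ without its last branch, then for every $j\ne i$ some optimal order on $X_i\times X_j$ starts with $P\times X_j$.
\end{lemma}
\begin{proof}
Identify rooted chains with their normalized weight sequences, and compare them lexicographically.
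For $X$ with branches $C_h$ and trunks $P_h$, define recursively a word $u(X)$ over $\Gamma$ and an element $\varphi(X)\in\Gamma$ by
\[
 u(X)=\bigl(\varphi(C_1)-\varphi(P_0),\dots,\varphi(C_k)-\varphi(P_{k-1})\bigr),\qquad \varphi(X)=\iota(u(X)).
\]
Two rooted chains compare as their lists of branches do, and the first differing branches follow equal trunks.
By induction, $\varphi$ is therefore strictly increasing.

Call an order on $X\times Y$ \textit{maximal} if its weight sequence is lexicographically largest, and denote that sequence by $X*Y$.
A maximal order is greedy, and it is maximal on each $B_h$ and on each slab of Lemma \ref{greedy}.
Conversely, an interleaving $s$ of the branches of $X$ with those of $Y$ determines boxes $B_0\subset\dots\subset B_q$.
Ordering each slab maximally gives an order $\mathcal O_s$, whose weight sequence $Z_s$ is rooted.
Let $u_s$ be the corresponding interleaving of $u(X)$ and $u(Y)$.

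\textit{Claim.} We have $\varphi(X*Y)=\varphi(X)+\varphi(Y)$, and $\mathcal O_s$ is maximal whenever $u_s$ is the largest interleaving.

We use induction on $|X||Y|$.
Suppose that $\mathcal O_s$ is maximal on each of $B_0,\dots,B_{q-1}$.
A slab $C_h\times P'$ following the box $P_{h-1}\times P'$ contributes to $u(Z_s)$ the letter
\[
 \varphi(C_h*P')-\varphi(P_{h-1}*P')=\varphi(C_h)-\varphi(P_{h-1}).
\]
The same holds for the slabs in the other direction, so $u(Z_s)=u_s$.
Applied to a maximal order, this gives $\varphi(X*Y)\le\varphi(X)+\varphi(Y)$.

Now let $u_s$ be the largest interleaving.
Each of its prefixes is the largest interleaving of the corresponding prefixes of $u(X)$ and $u(Y)$.
By induction $\mathcal O_s$ is maximal on $B_0,\dots,B_{q-1}$.
Hence $\varphi(Z_s)=\varphi(X)+\varphi(Y)\ge\varphi(X*Y)$.
This forces $Z_s=X*Y$ and proves the claim.

Among the nonempty words $u(X_i)$, choose one whose last Lyndon factor is smallest.
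For each $j\ne i$, the largest interleaving of $u(X_i)$ and $u(X_j)$ can be formed so that it ends with the last letter of $u(X_i)$.
By the claim, some maximal order starts with $P\times X_j$.
Since $X_i\times X_j$ has an optimal order, all its maximal orders are optimal.
\end{proof}

\begin{corollary}\label{fit}
Let $X_1,\dots,X_d$ be rooted chains such that $X_i\times X_j$ has an optimal order for all $i\neq j$.
Then their product has a guillotine order that is optimal on every two-dimensional section.
\end{corollary}
\begin{proof}
We use induction on the size of the product.
Cut it in front of the last branch of the chain $X_i$ from Lemma \ref{last}.
By Lemma \ref{halves}, both halves satisfy the hypothesis, so we can order them by induction and concatenate.
A two-dimensional section that does not involve direction $i$ lies in one half.
A section that involves it is ordered optimally by Lemmas \ref{last} and \ref{halves}.
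\end{proof}

\section{Compression}

Let $Q=W\times R$ be a product of two boxes, and fix an optimal order on $W$.
\textit{Compression along $W$} replaces each set $A\cap(W\times\{\rho\})$ by the initial segment of the same size.

\begin{lemma}\label{comp}
Compression takes a downset to a downset of the same size and at least the same weight.
If $A$ is an optimal downset, then each of its sections $A\cap(W\times\{\rho\})$ is optimal in $W$.
\end{lemma}
\begin{proof}
The sections of a downset are downsets of $W$, and their sizes are non-increasing in $\rho$.
So the new sections are nested in the required way.
No section loses weight, and a section that is not optimal gains weight.
\end{proof}

The next lemma replaces the push step.
It lays one Young diagram on top of another, cancels their common part, and straightens what remains.
The proof is a decomposition into level sets, as in the coarea formula.
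For a finitely supported integer sequence $r=(r_1,r_2,\dots)$ put
\[
 \Phi(r)=\sum_{\ell\ge1}\Bigl(g\bigl(\#\{k\bigm| r_k\ge\ell\}\bigr)+g\bigl(-\#\{k\bigm| r_k\le-\ell\}\bigr)\Bigr).
\]

\begin{lemma}\label{overlay}
Let $U\dom V$, and let $g$ be the function in \eqref{sub}.
Let $\lambda$ and $\mu$ be non-increasing sequences of non-negative integers, with at most $|V|$ and $|U|$ nonzero terms respectively.
Then
\[
 \Phi(\lambda)+\Phi(-\mu)\le\Phi(\lambda-\mu).
\]
\end{lemma}
\begin{proof}
Put $r=\lambda-\mu$, and omit terms with zero coefficient from all sums. Then
\begin{align}
 \Phi(\lambda)+\Phi(-\mu)&=\sum_{k\ge1}\Bigl(g(k)(\lambda_k-\lambda_{k+1})+g(-k)(\mu_k-\mu_{k+1})\Bigr)\notag\\
 &\le\sum_{k\ge1}\Bigl(g(k)(r_k-r_{k+1})^++g(-k)(r_{k+1}-r_k)^+\Bigr).\label{var}
\end{align}
Here we subtracted the smaller of the two coefficients from both and used $g(k)+g(-k)\le0$.

The sum \eqref{var} counts $g(k)$ each time $r$ crosses a level downwards between $k$ and $k+1$, and $g(-k)$ each time it crosses a level upwards.
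Fix $\ell\ge1$ and write the set $T=\{k\bigm| r_k\ge\ell\}$, if nonempty, as a union of intervals $(b_i,a_i]$ with $0\le b_1<a_1<\dots<b_s<a_s$.
We have $a_i\le|V|$ because $r_{a_i}>0$.
We have $b_i\le|U|$ because $r$ can rise only where $\mu$ falls.
As $g(0)=0$, repeated use of \eqref{sub} bounds the contribution of this level by
\[
 \sum_{i=1}^s\bigl(g(a_i)+g(-b_i)\bigr)\le g(a_s-b_1)+\sum_{i=2}^s g\bigl(-(b_i-a_{i-1})\bigr)\le g(|T|).
\]
In the second step the lengths of the gaps are subtracted from $a_s-b_1$ one at a time.

If $T=\{k\bigm| r_k\le-\ell\}$ is written in the same way, its contribution is $\sum_i(g(-a_i)+g(b_i))$.
The same argument with the signs reversed bounds this by $g(-|T|)$.
Summing over all levels gives $\Phi(r)$.
\end{proof}

It follows that domination is preserved by products. We need this only in Section 7.

\begin{corollary}\label{mult}
Let $G,H,G',H'$, $G\sq G'$ and $H\sq H'$ be isoperimetric.
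If $\delta_G\dom\delta_H$ and $\delta_{G'}\dom\delta_{H'}$, then $\delta_{G\sq G'}\dom\delta_{H\sq H'}$.
\end{corollary}
\begin{proof}
Let $f$ and $g$ be the functions \eqref{sub} of the two given pairs.
Take a downset of $\delta_H\times\delta_{H'}$ with row lengths $\lambda_1\geq\lambda_2\geq\cdots$ and an upset of $\delta_G\times\delta_{G'}$ with row lengths $\mu_1\geq\mu_2\geq\cdots$.
The difference of their weights is
\[
 \sum_k\bigl(f(\lambda_k)+f(-\mu_k)\bigr)+\Phi(\lambda)+\Phi(-\mu).
\]
If both sets are nonempty, replace $\lambda$ and $\mu$ by the sorted positive and negative parts of $\lambda-\mu$.
Both sets shrink by the same positive amount.
By \eqref{sub} and Lemma \ref{overlay}, the difference of weights does not decrease.
Repeat until one set is empty.
Initial segments of optimal orders are heaviest among downsets, and final segments are lightest among upsets.
So this proves \eqref{sub} for the products.
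\end{proof}

\section{Proof of the Main result}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $d$, and for fixed $d$ on $|Q|$.
There is nothing to prove if $d\le2$ or $|Q|=1$.
Otherwise let $Q^-,Q^+$ be the first cut of $\mathcal O$, say in direction $1$.
The hypotheses pass to sections, and by Lemma \ref{halves} they pass to $Q^-$ and $Q^+$.
So $\mathcal O$ is optimal on $Q^-$, on $Q^+$, and on each section of dimension $d-1$.
It remains to find an optimal downset of each size that is comparable with $Q^-$.

Among the optimal downsets of a given size, choose $A$ with $|A\cap Q^+|$ as small as possible. Put
\[
 E=A\cap Q^+,\qquad M=Q^-\setminus A,
\]
and assume that both sets are nonempty.
Then $E$ contains the least element of $Q^+$, and $M$ contains the greatest element of $Q^-$.

\textit{Separation.}
For $l\ne1$, no element of $E$ has the same $l$-th coordinate as an element of $M$.
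To see this, compress $A$ in the sections $x_l=\mathrm{const}$, using the order that $\mathcal O$ induces on one of them.
This order is optimal and lists the part in $Q^-$ first.
So no section gains elements of $Q^+$, and a section meeting both $E$ and $M$ loses some.
Such a section would contradict the choice of $A$.

\textit{Confinement.}
Let $Y=J_2$ and $Z=J_3$.
After renumbering, $Y$ is balanced or is balanced over $Z$.
We arrange that the second coordinates of $E$ lie in an initial interval $V$ of $Y$, and those of $M$ lie in a final interval $U$, where $U\dom V$.

If $Y$ is balanced, take $U=V=Y$.
Otherwise take $U$, $V$ and the order on $Y\times Z$ from the definition, and compress $A$ along $Y\times Z$.
This preserves optimality and the sizes of $E$ and $M$, so separation holds for the new set too.
If an element of $E$ had its second coordinate outside $V$, then $E$ would contain a whole copy of $V\times Z$.
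It would then share a third coordinate with $M$, which is impossible.
Likewise, if an element of $M$ had its second coordinate outside $U$, then $M$ would contain a copy of $U\times Z$, which is again impossible.

\textit{Pull.}
Write $Q=W\times Y$, and let $W^-,W^+$ be the induced cut of $W$.
Fix an optimal order on $W$ that starts with $W^-$.
Let $f(t)$ be the weight of its initial segment of size $|W^-|+t$, minus $w(W^-)$.

For $y\in Y$ let $A_y,E_y,M_y\subseteq W$ be the sections of $A,E,M$, and put $t_y=|A_y|-|W^-|$.
The sequence $(t_y)$ is non-increasing.
By separation, $A_y=W^-\cup E_y$ if $t_y\ge0$, and $A_y=W^-\setminus M_y$ if $t_y\le0$.
By Lemma \ref{comp} each $A_y$ is optimal, so
\begin{equation}\label{weight}
 w(A)=w(Q^-)+\sum_{y\in Y}f(t_y)+\sum_{y\in Y}w(y)\,t_y .
\end{equation}

Suppose that $t_y>0>t_{y'}$.
If an element of $M_{y'}$ were below an element of $E_y$, then by lowering the third coordinate of the latter we would contradict separation.
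Hence $(W^-\setminus M_{y'})\cup E_y$ is a downset of $W$.
Comparing it with the initial segment of the same size gives
\begin{equation}\label{pull}
 f(t_y)+f(t_{y'})\le f(t_y+t_{y'}).
\end{equation}

\textit{Overlay.}
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the positive terms of $(t_y)$, and let $\mu_1\ge\mu_2\ge\cdots$ be the absolute values of the negative terms.
Pad both sequences with zeros.
By confinement, Lemma \ref{overlay} applies to them, and the last sum in \eqref{weight} equals $\Phi(\lambda)+\Phi(-\mu)$.

Let $(t'_y)_{y\in Y}$ be the non-increasing sequence whose nonzero terms are those of $\lambda-\mu$.
It has no more positive terms and no more negative terms than $(t_y)$, and its terms lie between $-\mu_1$ and $\lambda_1$.
Let $A'$ be the downset whose section at $y$ is the initial segment of $W$ of size $|W^-|+t'_y$.
Then $|A'|=|A|$, and \eqref{weight} holds for $A'$ with $t'$ in place of $t$.
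By \eqref{pull} and Lemma \ref{overlay},
\[
 w(A')=w(Q^-)+\sum_kf(\lambda_k-\mu_k)+\Phi(\lambda-\mu)\ge w(A).
\]
So $A'$ is optimal. But $\lambda_1$ and $\mu_1$ are positive, and hence
\[
 |A'\cap Q^+|=\sum_k(\lambda_k-\mu_k)^+<\sum_k\lambda_k=|A\cap Q^+|.
\]
This contradicts the choice of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}]
The first two parts are Lemma \ref{greedy} and Corollary \ref{fit}.
For the third, take the order from the second part and consider a cut in direction $i$.
Of any two of its sides, one lies in a direction $j<d$.
This side is also a side of the order induced on a section in the directions $i,j$.
That order is optimal, so the side is balanced, and Theorem \ref{main} applies.
\end{proof}

\section{Applications of the Main result}

We begin with the setting of \cite{BKL}.
Partition each $\delta_{G_i}$ into intervals, called \textit{parts}.
A \textit{block} is a product of parts.
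A \textit{block lexicographic order} lists the blocks lexicographically.
Inside each block it is lexicographic after a permutation of the coordinates, which may depend on the block.

\begin{corollary}\label{block}
Let $G_1,\dots,G_d$ be isoperimetric.
Suppose that the parts of $\delta_{G_1},\dots,\delta_{G_{d-1}}$ are balanced, and that for $1<j<d$ the last part of $\delta_{G_j}$ dominates the first.
Then a block lexicographic order that is optimal on all two-dimensional sections is optimal.
\end{corollary}
\begin{proof}
The order is a guillotine order.
A cut between blocks in direction $i$ has a part as its side in each direction $l<i$, and the whole of $\delta_{G_l}$ in each direction $l>i$.
The sides of a cut inside a block are parts or singletons.

Consider two sides of one cut, in directions $j<l$.
If the first is a part or a singleton, it is balanced.
Otherwise $1<j<d$, and the two sides are $\delta_{G_j}$ and $\delta_{G_l}$.
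The order on a section in the directions $j,l$ then shows that $\delta_{G_j}$ is balanced over $\delta_{G_l}$, with $V$ the first part and $U$ the last.
\end{proof}

The main theorem of \cite{BKL} assumes that the parts of $\delta_{G_1},\dots,\delta_{G_{d-1}}$ are non-decreasing.
For $1<j<d$ it assumes that the last part equals the first up to a non-negative additive constant.
It also assumes that the permutations on two particular blocks agree.
The first two assumptions imply those of Corollary \ref{block}, and the third is not needed.
Taking singletons as parts gives Theorem \ref{AC}.

In the \textit{standard} block lexicographic order of \cite{BKL}, the parts are the maximal increasing runs.
Inside a block, shorter parts are more significant and ties are broken by index.
For this order we can say exactly when the local-global principle holds.

\begin{corollary}\label{standard}
Let $G$ be isoperimetric, and let $\tau_1,\dots,\tau_r$ be the last values of the maximal increasing runs of $\delta_G$.
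Suppose that the standard block lexicographic order is optimal for $G^2$.
Then the following are equivalent: it is optimal for $G^3$; it is optimal for all $G^d$; $\tau_r\ge\tau_1$.
\end{corollary}
\begin{proof}
The runs consist of consecutive integers, and the first starts at $0$.
So if $\tau_r\ge\tau_1$, the last run dominates the first, and Corollary \ref{block} applies for all $d$.

Conversely, let the order be optimal for $G^3$ and let $r\ge2$.
For $i<r$, let $D$ be the initial segment that ends with the block of index $(i+1,1,1)$.
Let $y$ be the last element of $D$, and let $x$ be the last element of the block $(i,r,r)$.
Then $D\setminus\{x\}$ is a downset and $D\setminus\{y\}$ is optimal.
Hence $w(y)\le w(x)$, that is,
\[
 \tau_{i+1}-\tau_i\le2(\tau_r-\tau_1).
\]
Summing over $i$ gives $(2r-3)(\tau_r-\tau_1)\ge0$.
\end{proof}

The remaining applications make no assumption on the orders.

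\begin{corollary}\label{free}
Let $G_1,\dots,G_d$ be connected isoperimetric graphs such that $G_i\sq G_j$ has nested solutions for all $i\ne j$.
Then $G_1\sq\cdots\sq G_d$ has nested solutions in each of the following cases.
\begin{enumerate}
\item All but at most one of the sequences $\delta_{G_i}$ are non-decreasing.
\item All $G_i$ are regular, and each is cubic or has a non-decreasing $\delta$-sequence.
\end{enumerate}
\end{corollary}
\begin{proof}
Intervals of a non-decreasing chain are balanced, so the first case follows from Theorem \ref{connected}.

In the second case let $G_j$ be cubic, and let $Y\subseteq\delta_{G_j}$ be a side of an optimal order on $G_i\sq G_j$.
By Lemma \ref{greedy}, the first weight of $Y$ is its strict minimum.
By the symmetry in Lemma \ref{bal}, reversing the order and both chains gives another optimal order.
So the last weight of $Y$ is its strict maximum.

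The values $0$ and $3$ occur only at the ends of $\delta_{G_j}$.
Thus either $Y=\delta_{G_j}$, or the first and last weights of $Y$ differ by at most $2$ and $Y$ is non-decreasing.
In both cases $Y$ is balanced by Lemma \ref{bal}, and Theorem \ref{connected} applies.
\end{proof}

In particular, Theorem \ref{trees} follows from the case of two trees.
The next corollary contains the conjecture of \cite[Section 7]{BKL} that $P_{n_1}^{d_1}\sq K_{n_2}^{d_2}$ has nested solutions, where $P_{n_1}$ is a path.

\begin{corollary}
Every Cartesian product of trees and complete graphs, of arbitrary sizes, has nested solutions.
\end{corollary}
\begin{proof}
By Corollary \ref{free} it is enough to treat two factors.
Two cliques are covered by \cite{Lind}, and two trees by \cite{AB}.
For a tree and $K_n$, let a downset of size $m$ meet the copies of $K_n$ in $\lambda_1\ge\dots\ge\lambda_s>0$ vertices.
Its weight is $\sum_k\binom{\lambda_k}2+m-\lambda_1$.
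Suppose that the first copy that is not full has index $k<s$, and move one vertex from copy $s$ to copy $k$.
The sum grows by $\lambda_k-\lambda_s+1\ge1$, while $\lambda_1$ grows by at most $1$.
Hence it is optimal to fill the copies one after another.
\end{proof}

Theorem \ref{connected} also covers the graphs of Theorem \ref{dense}.
It is shown in \cite{K} that an optimal order on the square of a $\delta$-dense graph $G$ is lexicographic or colexicographic.
Its sides are then singletons or $\delta_G$.
Optimality among the downsets contained in the first two copies of $G$ shows that $\delta_G$ is balanced.

\section{Counterexamples}

Let $H_r=K_2^r$, and let $\eta(m)$ be the total number of ones in the binary expansions of $0,\dots,m-1$.
By \cite{Bern,H64,Hart}, any $m$ vertices of a hypercube induce at most $\eta(m)$ edges, with equality for the first $m$ vertices in binary order.
Write $J+k$ for the chain $J$ with $k$ added to each weight.

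\begin{lemma}\label{cubes}
If $k\ge l$ and $p+k\ge q+l$, then $\delta_{H_p}+k\dom\delta_{H_q}+l$.
\end{lemma}
\begin{proof}
By Lemma \ref{bal}, any $t$ consecutive elements of $\delta_{H_p}+k$ weigh between $\eta(t)+kt$ and $(p+k)t-\eta(t)$.
These bounds are attained by the first $t$ and the last $t$ elements.
The same holds with $q,l$ in place of $p,k$.
\end{proof}

Let $L_r$ be $H_r$ with a pendant vertex attached to its first vertex.
This is the subgraph of $H_{r+1}$ induced by the first $2^r+1$ vertices.
So $L_r$ is connected and isoperimetric, and its $\delta$-sequence is $\delta_{H_r}$ followed by a single $1$.

Fix positive integers $t_1,\dots,t_d$, put $r_j=t_j+1$, and let $G=L_{r_1}\sq\cdots\sq L_{r_d}$.
For $T\subseteq\{1,\dots,d\}$ let $Q_T$ be the set of elements of the box of $G$ that are pendant exactly in the coordinates in $T$.
It is the box of a hypercube of dimension $\sum_{j\notin T}r_j$, with $|T|$ added to every weight.

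\begin{lemma}\label{yes}
If $t_j\ge t_1+\dots+t_{j-1}$ for all $j$, then $G$ has nested solutions.
\end{lemma}
\begin{proof}
Order the sets $T$ by their rank $\sum_{j\in T}2^{j-1}$.
Fix an integer $s\ge0$ and put $N_T=2^{s+\sum_{j\notin T}r_j}$.
A \textit{profile} is an integer vector $(m_T)$ with $0\le m_T\le N_T$ and $m_T/N_T\ge m_{T'}/N_{T'}$ for $T\subseteq T'$.
Its \textit{value} is $\sum_T(\eta(m_T)+|T|m_T)$.
Call $(T,T')$ an \textit{inversion} if $T$ precedes $T'$, $m_T<N_T$ and $m_{T'}>0$.
For each total $\sum m_T$ there is a unique profile without inversions, which we call \textit{initial}.

We show by induction on $d$, for all $s$, that the initial profile has the largest value among the profiles with its total.
Let $d=1$.
The value is the number of edges induced by initial segments of sizes $m_\emptyset\ge m_{\{1\}}$ in two opposite facets of $H_{s+r_1+1}$.
So it is at most $\eta(m_\emptyset+m_{\{1\}})$, and equality holds for the initial profile.

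Let $d\ge2$.
Among the profiles of largest value with a given total, take one that minimizes $\sum_T\operatorname{rank}(T)\,m_T$.
Fix $j$.
The sets that omit $j$ and the sets that contain $j$ each carry a profile for the sequence with $t_j$ deleted, with parameters $s+r_j$ and $s$ respectively.
Replace these two halves by the initial profiles with the same totals.
By induction the value does not decrease.
The result is again a profile, since $N_T=2^{r_j}N_{T\cup\{j\}}$ for all $T\not\ni j$ and the first half is filled to at least the same proportion as the second.
By minimality, both halves were already initial.

Hence the two sets of any inversion are complementary.
They are also consecutive, since a set between them would form an inversion with one of them.
So the only possible inversion is $T=\{1,\dots,d-1\}$, $T'=\{d\}$.
If it occurs, move $\min(N_T-m_T,m_{T'})$ units from $T'$ to $T$.
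This gives the initial profile.
The value does not decrease, by Lemma \ref{cubes} with
\[
 p=s+r_d,\qquad k=d-1,\qquad q=s+r_1+\dots+r_{d-1},\qquad l=1,
\]
for which $p+k-q-l=t_d-(t_1+\dots+t_{d-1})\ge0$.
This completes the induction.

Now take $s=0$.
For a downset $A$, the numbers $|A\cap Q_T|$ form a profile, because each element of $Q_{T\cup\{j\}}$ with $j\notin T$ has its own line of $2^{r_j}$ elements of $Q_T$ below it.
The weight of $A$ is at most the value of this profile.
Listing the boxes $Q_T$ by rank, each in an optimal order, attains the values of all initial profiles.
\end{proof}

\begin{lemma}\label{no}
If $t_i<\sum_{j\ne i}t_j$ for every $i$, then $G$ has no nested solutions.
\end{lemma}
\begin{proof}
Suppose that the box of $G$ has an optimal order.
The last branch of $\delta_{L_r}$ is the pendant vertex.
So by Lemma \ref{greedy}, for some $i$ the set $B$ of elements that are not pendant in coordinate $i$ is an initial segment.
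Put $R=\sum_{j\ne i}r_j$ and $N=2^R$.
The complement of $B$ is the box of a subgraph of a hypercube, with $1$ added to every weight.
Hence the initial segment of size $|B|+N-1$ weighs at most
\[
 w(B)+\eta(N-1)+N-1.
\]
Let $x$ be the greatest element of $B$.
It is pendant in all coordinates except $i$, and $w(x)=r_i+d-1$.
The set $(B\setminus\{x\})\cup Q_{\{i\}}$ is a downset of the same size, and its weight is
\[
 w(B)-(r_i+d-1)+\eta(N)+N.
\]
Since $\eta(N)-\eta(N-1)=R$, this exceeds the first bound by $\sum_{j\ne i}t_j-t_i>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For the first part, $L=L_2$.
Apply Lemma \ref{yes} to $(1,1)$ and Lemma \ref{no} to $(1,1,1)$.
Explicitly, $L^3$ has a set of $115$ vertices that induces $344$ edges, while the initial segment of that size in a greedy order induces at most $343$.

For the second part, take $t_1=1$, $t_j=2^{j-2}$ for $2\le j<d$, and $t_d=2^{d-2}-1$.
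Every proper subsequence satisfies the hypothesis of Lemma \ref{yes}, and the whole sequence satisfies that of Lemma \ref{no}.

For the third part put $a=2k+1$.
The components of $G^d$ have the form $K_a^i\sq H_j$ with $i+j\le d$.
They are regular, and they are isoperimetric by \cite{Lind}, so their $\delta$-sequences are balanced.

Let $d\le k$, and list the components by decreasing $i$ and then by decreasing $j$.
We claim that the $\delta$-sequence of each dominates those of all later ones.
For equal $i$ this follows from Lemma \ref{cubes} and Corollary \ref{mult}.
Next, $\delta_{K_a}\dom\delta_{H_{j'}}$ for $j'\le k$.
Indeed, any $t$ consecutive elements of $\delta_{K_a}$ weigh at least $\binom t2\ge\eta(t)$, and the last $t$ weigh at least $kt$.
Also, every $\delta$-sequence dominates $\delta_{K_1}$.
So for $i>i'$ the claim follows from Corollary \ref{mult}, applied to the factorizations
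\[
 K_a^{i'}\sq K_a\sq(K_a^{i-i'-1}\sq H_j)\qquad\text{and}\qquad K_a^{i'}\sq H_{j'}\sq K_1 .
\]
Given any vertex set, replace its part in each component by an initial segment.
By the claim, we may then repeatedly move as many vertices as possible from the last nonempty component to the first one that is not full, without losing edges.
So it is optimal to fill the components in turn.

Finally let $d=a$, and let $D$ be the union of the components of degree at least $a$.
Summing degrees shows that $D$ is the only optimal set of its size.
It contains the component $H_a$ and avoids the components $K_a$.
Suppose that there is a chain of optimal sets of all sizes, and let $A\subset D$ be its last member disjoint from $H_a$.
The next vertex adds no edge, so by optimality no edge leaves $A$.
The next three vertices then add at most two edges, because the first of them lies in the triangle-free component $H_a$.
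A triangle in a component $K_a$ would add three, a contradiction.
\end{proof}

\section{Concluding remarks and future directions}

Theorem \ref{main} was proved for arbitrary real weights.
So it applies to any extremal problem that compression reduces to maximum weight downsets in a box with additive weights.

The balance hypothesis cannot be deleted, and in the setting of Corollary \ref{standard} it is necessary.
We do not claim that it is necessary in general, and we have not characterized the graphs all of whose powers have nested solutions.
Two natural restrictions of Conjecture \ref{Harper} survive our examples.
The second part of Theorem \ref{counter} uses different factors when $d>3$, and the third uses a disconnected graph.
This leaves the following open.

\begin{question}
If $G$ is connected and $G$, $G^2$ and $G^3$ have nested solutions, do all powers of $G$ have nested solutions?
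\end{question}

The graphs $L_r$ are not regular.
By Lemma \ref{bal} the whole $\delta$-sequence of a regular isoperimetric graph is balanced, but beyond Corollary \ref{free} we do not know whether all sides must be balanced.

\begin{question}
Does Conjecture \ref{Harper} hold for connected regular graphs of every degree?
\end{question}

\end{document}
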